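\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}
\usepackage{enumitem}
\usepackage{hyperref}

\setlist[enumerate]{label=\rm{(\arabic*)}, ref=(\arabic*)}

\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Alt}{Alt}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\St}{St}
\DeclareMathOperator{\tow}{tow}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand*{\M}{\mathcal{M}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}

\theoremstyle{definition}
\newtheorem{qu}[thm]{Question}
\newtheorem{defn}[thm]{Definition}

\title[On the order of finite bireversible groups]{On the order of finite bireversible groups and reducible lattices in products of trees}
\author{Claude}
\date{Autonomous unpublished manuscript}

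\begin{document}

\begin{abstract}
We prove that no elementary function of the number of states and letters bounds the order of a finite group generated by a bireversible automaton.
For every $m\geq 1$, we give such an automaton with $3m$ states and $3m+1$ letters whose group is finite and solvable, of order at least a tower of $3$'s of height $2m$.
Among automata that md-reduction recognises as generating a finite group, this height is optimal up to a constant factor.
As a consequence, the product of two $4$-regular trees carries reducible torsion-free lattices with $9m^2$ orbits of vertices in which every product subgroup has index at least this same tower.
\end{abstract}

\maketitle

\section{Introduction}

\renewcommand{\thethm}{\Alph{thm}}

Let $T_1$ and $T_2$ be locally finite trees and let $\Gamma\leq \Aut(T_1)\times\Aut(T_2)$ be a cocompact lattice.
One calls $\Gamma$ \emph{reducible} if it has a subgroup of finite index of the form $\Lambda_1\times\Lambda_2$ with $\Lambda_i\leq\Aut(T_i)$.
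Since the work of Wise \cite{Wise07} and of Burger and Mozes \cite{BurgerMozes00}, a basic difficulty in the subject has been to tell reducible lattices from irreducible ones.
Several sufficient conditions for irreducibility are available, notably when one of the local actions is doubly transitive or when the lattice has suitable finite quotients (see \cite[Section 4]{Caprace19} and \cite{CapraceVast26}).
In the other direction, one can search for the subgroup $\Lambda_1\times\Lambda_2$, and one would like to know how far this search may have to go.

The same difficulty arises for automaton groups.
Bireversible automata, introduced by Macedo\'{n}ska, Nekrashevych and Sushchansky \cite{MNS00}, were shown by Glasner and Mozes \cite{GlasnerMozes05} to define lattices in products of two trees.
Such a lattice is reducible exactly when the group generated by the automaton is finite.
Deciding whether an automaton group is finite is a problem of Grigorchuk, Nekrashevych and Sushchanskii \cite{GNS00}, whose analogue for semigroups was shown to be undecidable by Gillibert \cite{Gillibert14}.
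For bireversible automata, as for any other recursive class, finiteness is decidable if and only if the order of the finite groups that occur is bounded by a computable function of the size of the automaton.

The closest work on these finite groups is that of Akhavi, Klimann, Lombardy, Mairesse and Picantin \cite{AKLMP12}, who tested all automata of small size and introduced a sufficient condition for finiteness called \emph{md-triviality} (see Definition \ref{defn:MdTrivial}).
Klimann \cite{Klimann16} proved that this condition is also necessary for invertible and reversible automata with two states.
It rests on the fact that an automaton group is finite if and only if its dual group is \cite{SavchukVorobets11}.
In the bireversible case, Francoeur \cite{Francoeur25} explains this fact by a faithful action of each of the two groups on a Cayley graph of the other.
Each passage from one group to the other may thus cost an exponential, but to our knowledge it was not known whether these exponentials can pile up.

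In this article, we settle the question of whether the order of a finite bireversible group admits an elementary bound, that is, a bound by a fixed number of iterated exponentials.
It does not.
Let us write $\exp_b^0(x)=x$ and $\exp_b^{h+1}(x)=b^{\exp_b^h(x)}$, and let $\tow(h)=\exp_3^h(1)$ be the tower of $3$'s of height $h$.

\begin{thm}[Theorem \ref{thm:LowerBound}]\label{thm:LowerBoundIntro}
For all $m\geq 1$ and $n\geq 2$, there is a bireversible automaton with $n+3m-3$ states and $3m+1$ letters that generates a finite solvable group of order at least $\exp_3^{2m-1}(n)$.
\end{thm}

Taking $n=3$, we obtain a group of order at least $\tow(2m)$ from $3m$ states and $3m+1$ letters.
Fixing $m$ instead, we see that for every $h$, a fixed alphabet suffices to make the order $h$-fold exponential in the number of states.

Our automata are md-trivial, and within this class the number of exponentials in Theorem \ref{thm:LowerBoundIntro} has the right order of magnitude.

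\begin{prop}[Proposition \ref{prop:UpperBound}]\label{prop:UpperBoundIntro}
An md-trivial bireversible automaton with alphabet $A$ and state set $Q$ generates a group of order at most $\exp_2^{2|A|}(\max\{|A|,|Q|\})$.
\end{prop}

We draw two consequences from Theorem \ref{thm:LowerBoundIntro}.
The first concerns lattices, and shows that the phenomenon already occurs in one fixed product of trees.

\begin{cor}[Corollary \ref{cor:Lattices}]\label{cor:LatticesIntro}
Let $T$ be the $4$-regular tree.
For every $m\geq 1$, there is a reducible torsion-free cocompact lattice $\Gamma\leq\Aut(T)\times\Aut(T)$ with $9m^2$ orbits of vertices on $T\times T$ such that every subgroup of $\Gamma$ of the form $\Lambda_1\times\Lambda_2$, with $\Lambda_i$ in the $i$-th factor, has index at least $\tow(2m)$.
\end{cor}

The second concerns the usual test for finiteness, which consists in computing the action on longer and longer words until its order stops growing.
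This is the counterpart for automata of the discreteness test of Burger and Mozes \cite{BurgerMozes00}.

\begin{cor}[Corollary \ref{cor:Depth}]\label{cor:DepthIntro}
For every $m\geq 1$, there is a bireversible automaton with $3m$ states and $3m+1$ letters whose group is finite, but induces on words of length $r+1$ a strictly larger permutation group than on words of length $r$ whenever
\[0\leq r<\frac{\tow(2m-2)}{\log_3(3m+1)}-2.\]
\end{cor}

Thus, any decision procedure that has to enumerate the group, to reach the level at which its action becomes faithful or to exhibit a product subgroup is non-elementary.
We stress that we do not settle the decidability of the finiteness problem, nor do we give a lower bound on its complexity, since md-reduction recognises our examples in polynomial time.

The growth mechanism is a classical one.
Iterated extensions by elementary abelian groups have tower-like order when the rank at each step is comparable to the order at the previous one, as happens for free groups in products of varieties \cite{Neumann67}.
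What is new here is that each step can be realised by a bireversible automaton at the price of only three more states or letters.

\subsection*{Organisation of the article}

Section \ref{sec:Preliminaries} recalls what we need about bireversible automata and contains the proof of Proposition \ref{prop:UpperBoundIntro}.
In Section \ref{sec:Construction}, we define our automata and check that their groups are finite and solvable.
Section \ref{sec:LowerBound} is devoted to the lower bound of Theorem \ref{thm:LowerBoundIntro}.
Finally, Corollaries \ref{cor:LatticesIntro} and \ref{cor:DepthIntro} are proved in Section \ref{sec:Consequences}.

\section{Preliminaries}\label{sec:Preliminaries}

\renewcommand{\thethm}{\arabic{section}.\arabic{thm}}

\subsection{Bireversible automata and their groups}

Let us first fix our conventions.

\begin{defn}
An \emph{automaton} $\M=(A,Q,\lambda,\rho)$ consists of non-empty finite sets $A$ of \emph{letters} and $Q$ of \emph{states}, together with maps $\lambda\colon Q\times A\to A$ and $\rho\colon Q\times A\to Q$.
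It is \emph{bireversible} if the maps $\lambda(q,\cdot)\colon A\to A$ for $q\in Q$, the maps $\rho(\cdot,a)\colon Q\to Q$ for $a\in A$, and the map $(\lambda,\rho)\colon Q\times A\to A\times Q$ are all bijective.
\end{defn}

Let $\M$ be bireversible, and let $g\in Q^*$ and $w\in A^*$ be words.
By repeatedly replacing a factor $qa$ by $\lambda(q,a)\rho(q,a)$, one rewrites $gw$ as $\lambda_g(w)\rho_w(g)$, with $\lambda_g(w)\in A^*$ and $\rho_w(g)\in Q^*$.
This defines length-preserving permutations $\lambda_g$ of $A^*$ and $\rho_w$ of $Q^*$, which satisfy $\lambda_{gg'}=\lambda_g\circ\lambda_{g'}$, $\rho_{ww'}=\rho_{w'}\circ\rho_w$ and
\begin{equation}\label{eq:Sections}
\lambda_g(ww')=\lambda_g(w)\,\lambda_{\rho_w(g)}(w'),\qquad \rho_w(g'g)=\rho_{\lambda_g(w)}(g')\,\rho_w(g).
\end{equation}

\begin{defn}
The \emph{group generated by} $\M$ is $G_\M=\langle\lambda_q\mid q\in Q\rangle$, and the \emph{dual group} is $D_\M=\langle\rho_a\mid a\in A\rangle$.
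The \emph{fundamental group} of $\M$ is
\[\pi_1(\M)=\langle Q\sqcup A\mid qa=\lambda(q,a)\rho(q,a)\text{ for all }q\in Q,\ a\in A\rangle.\]
\end{defn}

The three groups are related by the following theorem of Bondarenko and Kivva, which we use in the form given in \cite[Theorem 2.4]{Francoeur25}.

\begin{thm}[\protect{\cite[Theorems 3.5 and 3.6]{BondarenkoKivva22}}]\label{thm:BK}
Let $\M=(A,Q,\lambda,\rho)$ be a bireversible automaton, and let $F_Q$ and $F_A$ be the subgroups of $\pi_1(\M)$ generated by $Q$ and $A$.
\begin{enumerate}
\item The groups $F_Q$ and $F_A$ are freely generated by $Q$ and $A$.\label{item:Free}
\item We have $\pi_1(\M)=F_QF_A=F_AF_Q$ and $F_Q\cap F_A=1$.\label{item:Product}
\item The kernel $N_Q$ of the action of $F_Q$ on $A^*$ is the largest normal subgroup of $\pi_1(\M)$ contained in $F_Q$.
Likewise, the kernel $N_A$ of the right action of $F_A$ on $Q^*$ is the largest normal subgroup of $\pi_1(\M)$ contained in $F_A$.\label{item:Kernel}
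\end{enumerate}
\end{thm}

In particular, $G_\M\cong F_Q/N_Q$ and $D_\M\cong F_A/N_A$.

\subsection{Duality and md-reduction}

It is known that $G_\M$ is finite if and only if $D_\M$ is \cite[Proposition 2.2]{SavchukVorobets11}.
We need the quantitative form of this statement.
It can be read off the action of $G_\M$ on the Cayley graph of $D_\M$ used in \cite[Corollary 3.5]{Francoeur25}, since an automorphism of this graph fixing a vertex is determined by one permutation of $A$ at each vertex.
Here is a direct proof.

\begin{lemma}\label{lemma:Duality}
Let $\M=(A,Q,\lambda,\rho)$ be a bireversible automaton.
If one of $G_\M$ and $D_\M$ is finite, then so is the other, and
\[|G_\M|\leq(|A|!)^{|D_\M|},\qquad |D_\M|\leq(|Q|!)^{|G_\M|}.\]
\end{lemma}
\begin{proof}
Suppose that $D_\M$ is finite, and let $g\in Q^*$.
By \eqref{eq:Sections}, $\lambda_g$ is determined by the permutations of $A$ induced by $\lambda_{\rho_w(g)}$ for $w\in A^*$.
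Each of them depends on $w$ only through $\rho_w\in D_\M$.
Hence, the monoid $\{\lambda_g\mid g\in Q^*\}$ has at most $(|A|!)^{|D_\M|}$ elements.
A finite submonoid of a group is a subgroup, so this monoid is $G_\M$.
The other half of the lemma follows in the same way from the second formula of \eqref{eq:Sections}.
\end{proof}

Call two states $q,q'$ \emph{equivalent} if $\lambda_q=\lambda_{q'}$.
In that case, for every letter $a$, we have $\lambda(q,a)=\lambda(q',a)$, and the states $\rho(q,a)$ and $\rho(q',a)$ are equivalent.
Identifying equivalent states therefore gives an automaton that generates the same group.
It is again bireversible, because a bijection induces a surjection on the quotients, and a surjection between finite sets of the same size is bijective.
Symmetrically, two letters $a,a'$ are \emph{equivalent} if $\rho_a=\rho_{a'}$, and identifying equivalent letters gives a bireversible automaton with the same dual group.
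We refer to these two operations as \emph{reductions}.

\begin{defn}[\cite{AKLMP12}]\label{defn:MdTrivial}
A bireversible automaton is \emph{md-trivial} if a finite sequence of reductions transforms it into the automaton with one state and one letter.
\end{defn}

That md-trivial automata generate finite groups was proved in \cite{AKLMP12}.
Keeping track of the orders in that argument gives the following bound.

\begin{prop}\label{prop:UpperBound}
Let $\M=(A,Q,\lambda,\rho)$ be an md-trivial bireversible automaton and let $N=\max\{|A|,|Q|\}$.
Then, $|G_\M|\leq\exp_2^{2|A|}(N)$.
\end{prop}
\begin{proof}
We may assume that $N\geq2$.
Set $b=N!$ and consider a sequence of reductions leading from $\M$ to the trivial automaton, none of which leaves the automaton unchanged.
All the automata in this sequence have at most $N$ states and $N$ letters.
A reduction of states does not change the group.
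If $\M_2$ is obtained from $\M_1$ by a reduction of letters and $G_{\M_2}$ is finite, then Lemma \ref{lemma:Duality} gives $|D_{\M_1}|=|D_{\M_2}|\leq b^{|G_{\M_2}|}$, and hence $|G_{\M_1}|\leq\exp_b^2(|G_{\M_2}|)$.
There are at most $|A|-1$ reductions of letters, so that $|G_\M|\leq\exp_b^{2|A|-2}(1)$.

To change the base, let $y_h=\exp_b^h(1)$ and $z_h=\exp_2^h(2b)$.
We claim that $2by_h\leq z_h$, which is clear for $h=0$.
If it holds for $h$, then $y_{h+1}\leq 2^{by_h}\leq2^{z_h/2}$, and $2b\leq z_h\leq2^{z_h/2}$ since $z_h\geq4$.
Multiplying these inequalities gives the claim for $h+1$.
We conclude by noting that $2b\leq\exp_2^2(N)$.
\end{proof}

\subsection{Subdirect products of symmetric groups of degree three}

Our lower bound relies on the following standard consequence of the independence of characters.

\begin{lemma}\label{lemma:Independence}
Let $V$ be a group and let $\varphi_1,\dots,\varphi_r\colon V\to\Sym(3)$ be surjective homomorphisms such that the characters $\varepsilon_i=\sgn\circ\,\varphi_i$ are pairwise distinct.
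Then, the image of $(\varphi_1,\dots,\varphi_r)\colon V\to\Sym(3)^r$ contains $\Alt(3)^r$.
\end{lemma}
\begin{proof}
Let $P$ be this image and let $W=P\cap\Alt(3)^r$, which we regard as a subspace of $\F_3^r$.
As $W$ contains $[P,P]$, it projects onto every coordinate.
Conjugation by the image of $v\in V$ is the diagonal operator $c_v$ with entries $\varepsilon_1(v),\dots,\varepsilon_r(v)$, and it preserves $W$.
Fix $i$, and for each $l\neq i$, pick $v_l\in V$ with $\varepsilon_l(v_l)\neq\varepsilon_i(v_l)$.
The operator $\prod_{l\neq i}(c_{v_l}-\varepsilon_l(v_l))$ preserves $W$, kills all coordinates but the $i$-th, and multiplies the $i$-th by a non-zero scalar.
Thus, $W$ contains the $i$-th coordinate axis for every $i$.
\end{proof}

\section{A family of layered automata}\label{sec:Construction}

In this section, we define the automata of Theorem \ref{thm:LowerBoundIntro} and show that they generate finite groups.
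Their states and letters are arranged in alternating layers, each of which acts only on the next one.

Fix $m\geq1$ and $n\geq2$.
Let $X_0,X_1,\dots,X_{2m}$ be pairwise disjoint sets, called \emph{layers}, where $X_0=\{s\}$ has one element, $X_1$ is a copy of $\Z/n\Z$, and $X_j$ is a copy of $\Z/3\Z$ for $2\leq j\leq 2m$.
For $0\leq j<2m$, we define a map $\tau_j\colon X_j\to\Sym(X_{j+1})$ by $\tau_0(s)(y)=y+1$ and, if $j\geq1$, by
\[\tau_j(x)(y)=\begin{cases}-y&\text{if }x=0,\\ y+1&\text{if }x=1,\\ y&\text{otherwise.}\end{cases}\]
For $j\geq1$, two properties of this map will matter:
\begin{equation}\label{eq:Tau}
\tau_j(X_j)\text{ generates }\Sym(X_{j+1}),\qquad \tau_j(x)\text{ is odd if and only if }x=0.
\end{equation}

\begin{defn}
The automaton $\M_{m,n}=(A,Q,\lambda,\rho)$ has states and letters
\[Q=X_1\sqcup X_3\sqcup\dots\sqcup X_{2m-1},\qquad A=X_0\sqcup X_2\sqcup\dots\sqcup X_{2m}.\]
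For a state $q\in X_i$ and a letter $a\in X_j$, we set
\[(\lambda(q,a),\rho(q,a))=\begin{cases}(\tau_i(q)(a),\ q)&\text{if }j=i+1,\\ (a,\ \tau_j(a)^{-1}(q))&\text{if }i=j+1,\\ (a,\ q)&\text{otherwise.}\end{cases}\]
\end{defn}

Note that $|Q|=n+3m-3$ and $|A|=3m+1$.

\begin{prop}\label{prop:Finite}
The automaton $\M_{m,n}$ is bireversible and md-trivial, and the group that it generates is finite and solvable.
\end{prop}
\begin{proof}
For a state $q\in X_i$, the map $\lambda(q,\cdot)$ permutes $X_{i+1}$ and fixes all other letters.
For a letter $a\in X_j$, the map $\rho(\cdot,a)$ permutes $X_{j+1}$ if $j<2m$, and fixes all other states.
The map $(\lambda,\rho)$ sends $X_i\times X_j$ to $X_j\times X_i$, keeping one coordinate and applying to the other a permutation determined by the first.
Hence, $\M_{m,n}$ is bireversible.

Let us apply reductions to $\M_{m,n}$ until we reach an automaton $\M'$ in which no two distinct states and no two distinct letters are equivalent, and let $Y_j$ be the image of $X_j$ in $\M'$.
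Call a state $q$ (respectively a letter $a$) of $\M'$ \emph{inert} if $\lambda_q$ (respectively $\rho_a$) is the identity.
There is at most one inert state and at most one inert letter.
We show by descending induction on $j$ that $Y_j$ consists of inert elements.
We may thus assume either that $j=2m$ or that $Y_{j+1}$ is a single point.
If $j$ is odd, it follows that in $\M'$ we have $\lambda(q,a)=a$ and $\rho(q,a)\in Y_j$ for all $q\in Y_j$ and all letters $a$.
By induction on the length of words, each $q\in Y_j$ is inert.
If $j$ is even, we have likewise $\rho(q,a)=q$ and $\lambda(q,a)\in Y_j$ for all $a\in Y_j$ and all states $q$, so that each $a\in Y_j$ is inert.
Therefore, $\M'$ has one state and one letter, and $\M_{m,n}$ is md-trivial.

By Proposition \ref{prop:UpperBound}, the group $G_{\M_{m,n}}$ is finite, so it acts faithfully on $A^r$ for some $r$.
Every state permutes $A$ by an element of $\Sym(X_2)\times\Sym(X_4)\times\dots\times\Sym(X_{2m})\cong\Sym(3)^m$.
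Consequently, $G_{\M_{m,n}}$ embeds in an $r$-fold iterated wreath product of this solvable group, and is solvable.
\end{proof}

\section{A lower bound on the order}\label{sec:LowerBound}

We keep the notation of Section \ref{sec:Construction} and write $\Gamma=\pi_1(\M_{m,n})$.
The defining relations of $\Gamma$ take the same form for states and for letters.
Namely, if $x\in X_i$ and $y\in X_j$, where $i<j$ have different parities, then
\begin{equation}\label{eq:Relations}
xyx^{-1}=\begin{cases}\tau_i(x)(y)&\text{if }j=i+1,\\ y&\text{otherwise.}\end{cases}
\end{equation}

For $0\leq j\leq2m$, let $F_j\leq\Gamma$ be the subgroup generated by $X_j\cup X_{j-2}\cup X_{j-4}\cup\cdots$, and let $F_j=1$ for $j<0$.
In particular, $F_{2m-1}=F_Q$.
If $0\leq j<2m$, then by \eqref{eq:Relations}, conjugation by $F_j$ preserves the set $X_{j+1}$.
We thus obtain a homomorphism
\[\theta_j\colon F_j\to\Sym(X_{j+1}),\qquad\theta_j(v)(y)=vyv^{-1},\]
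which agrees with $\tau_j$ on $X_j$ and is trivial on $F_{j-2}$.
We will study it on the subgroup
\[V_j=\langle wxw^{-1}\mid w\in F_{j-2},\ x\in X_j\rangle\leq F_j.\]

\begin{lemma}\label{lemma:Normalises}
For $1\leq j\leq 2m$, the subgroup $V_j$ is normalised by $F_{j-1}$.
\end{lemma}
\begin{proof}
Take two generators of $\Gamma$ from layers of different parities.
By \eqref{eq:Relations}, the one in the lower layer normalises the layer of the other.
Either of them, or its inverse, can therefore be moved past the other, or its inverse, without changing the layer of either one.
It follows that $F_{j-1}F_{j-2}=F_{j-2}F_{j-1}$.

Now, let $u\in F_{j-1}$, $w\in F_{j-2}$ and $x\in X_j$.
Writing $uw=w'u'$ with $w'\in F_{j-2}$ and $u'\in F_{j-1}$, we get $u(wxw^{-1})u^{-1}=w'(u'xu'^{-1})w'^{-1}$.
This lies in $V_j$, since $u'xu'^{-1}\in X_j$.
\end{proof}

For $1\leq j<2m$ and $u\in F_{j-1}$, Lemma \ref{lemma:Normalises} allows us to define a homomorphism
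\[\theta_j^u\colon V_j\to\Sym(X_{j+1})\cong\Sym(3),\qquad\theta_j^u(v)=\theta_j(uvu^{-1}).\]
It is surjective, because conjugation by $u$ is an automorphism of $V_j$ and $\theta_j(V_j)$ contains the generating set $\tau_j(X_j)$.
The next lemma is the key step.
It says that the homomorphism attached to $u$ records the values taken on $u$ by all the homomorphisms of the previous layer.

\begin{lemma}\label{lemma:Recursion}
Let $2\leq j<2m$.
For all $u\in V_{j-1}$, $w\in F_{j-2}$ and $x\in X_j$, we have
\[\theta_j^u(wxw^{-1})=\tau_j(\sigma(x)),\qquad\text{where }\sigma=\theta_{j-1}^{w^{-1}}(u)\in\Sym(X_j).\]
\end{lemma}
\begin{proof}
By Lemma \ref{lemma:Normalises}, the element $u'=w^{-1}uw$ belongs to $V_{j-1}$, and $\theta_{j-1}(u')=\sigma$ by definition.
Hence,
\[u(wxw^{-1})u^{-1}=w(u'xu'^{-1})w^{-1}=w\,\sigma(x)\,w^{-1}.\]
It remains to apply $\theta_j$, which is trivial on $w$ and agrees with $\tau_j$ on $X_j$.
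\end{proof}

We can now count the sign characters of these homomorphisms.

\begin{prop}\label{prop:ManyCharacters}
For $1\leq j<2m$, the set $\{\sgn\circ\,\theta_j^u\mid u\in F_{j-1}\}$ contains at least $\exp_3^{j-1}(n)$ distinct characters of $V_j$.
\end{prop}
\begin{proof}
We argue by induction on $j$.
If $j=1$, then $\theta_1^{s^k}(x)=\tau_1(x+k)$ for all $x\in X_1$ and $k\in\Z$.
By \eqref{eq:Tau}, this permutation is odd exactly when $x=-k$ in $\Z/n\Z$, so that $k=0,\dots,n-1$ give $n$ distinct characters.

Let $j\geq2$ and $r=\exp_3^{j-2}(n)$.
By the induction hypothesis, there are elements $w_1,\dots,w_r\in F_{j-2}$ such that the surjective homomorphisms $\varphi_i=\theta_{j-1}^{w_i^{-1}}$ from $V_{j-1}$ to $\Sym(X_j)$ have pairwise distinct sign characters.
By Lemma \ref{lemma:Independence}, for every tuple $\sigma=(\sigma_1,\dots,\sigma_r)\in\Alt(X_j)^r$, there exists $u_\sigma\in V_{j-1}$ with $\varphi_i(u_\sigma)=\sigma_i$ for all $i$.
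Lemma \ref{lemma:Recursion} and \eqref{eq:Tau} then show that, for $x\in X_j$,
\[\sgn\left(\theta_j^{u_\sigma}(w_ixw_i^{-1})\right)=-1\quad\Longleftrightarrow\quad\sigma_i(x)=0.\]
The character $\sgn\circ\,\theta_j^{u_\sigma}$ therefore determines $\sigma_i^{-1}(0)$ for every $i$.
Since $\Alt(X_j)$ acts simply transitively on the three points of $X_j$, it determines $\sigma$.
This gives $3^r=\exp_3^{j-1}(n)$ distinct characters.
\end{proof}

Applying this to the last layer of states yields our main result.

\begin{thm}\label{thm:LowerBound}
For all $m\geq1$ and $n\geq2$, the bireversible automaton $\M_{m,n}$, which has $n+3m-3$ states and $3m+1$ letters, generates a finite solvable group of order at least $\exp_3^{2m-1}(n)$.
\end{thm}
\begin{proof}
In view of Proposition \ref{prop:Finite}, only the bound remains to be proved.
Let $j=2m-1$ and $r=\exp_3^{2m-2}(n)$.
By Proposition \ref{prop:ManyCharacters} and Lemma \ref{lemma:Independence}, there are $u_1,\dots,u_r\in F_{j-1}$ such that the image of
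\[\Theta=(\theta_j^{u_1},\dots,\theta_j^{u_r})\colon V_j\to\Sym(3)^r\]
has at least $3^r$ elements.

The action of $F_j=F_Q$ on $A^*$ preserves the set $X_{2m}$ of one-letter words.
Its restriction to this set is $\theta_j$, as one sees on the generators.
Hence, $\theta_j$ is trivial on $N_Q$.
By Theorem \ref{thm:BK} \ref{item:Kernel}, $N_Q$ is normal in $\Gamma$, so that for $v\in V_j\cap N_Q$, we have $u_ivu_i^{-1}\in N_Q$ for every $i$, and thus $\Theta(v)=1$.
We conclude that
\[|G_{\M_{m,n}}|=[F_Q:N_Q]\geq[V_j:V_j\cap N_Q]\geq3^r=\exp_3^{2m-1}(n).\qedhere\]
\end{proof}

In particular, $|G_{\M_{m,3}}|\geq\tow(2m)$.
Together with Proposition \ref{prop:UpperBound}, this shows that the largest order of a group generated by an md-trivial bireversible automaton with at most $N$ states and $N$ letters lies between two towers whose heights are linear in $N$.

\section{Reducible lattices and faithful levels}\label{sec:Consequences}

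We first translate Theorem \ref{thm:LowerBound} into the language of lattices.
The trees that \cite{GlasnerMozes05} associates with $\M_{m,3}$ have valencies growing with $m$.
However, the lattice preserves the layers, and this lets us spread them over different vertices.

\begin{cor}\label{cor:Lattices}
Let $T$ be the $4$-regular tree.
For every $m\geq1$, there is a reducible torsion-free cocompact lattice $\Gamma\leq\Aut(T)\times\Aut(T)$ with $9m^2$ orbits of vertices on $T\times T$ such that every subgroup of $\Gamma$ of the form $\Lambda_1\times\Lambda_2$, with $\Lambda_i$ in the $i$-th factor, has index at least $\tow(2m)$.
\end{cor}
\begin{proof}
Let $\M=(A,Q,\lambda,\rho)$ be obtained from $\M_{m,3}$ by adding one state $e$, with $\lambda(e,a)=a$ and $\rho(e,a)=e$ for all letters $a$.
We regard $\{e\}$ as an additional layer.
This automaton is bireversible and generates the same group as $\M_{m,3}$, so that $D_\M$ is also finite by Lemma \ref{lemma:Duality}.
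Both $A$ and $Q$ now consist of $m$ layers of size three and one layer of size one.
Let $\Gamma=\pi_1(\M)$.

Consider the oriented graph $T_A$ with vertex set $\Gamma/F_Q$ and with an edge from $\gamma F_Q$ to $\gamma aF_Q$ for all $\gamma\in\Gamma$ and $a\in A$.
By the defining relations, $F_Q$ permutes the cosets $aF_Q$ with $a$ in a given layer.
Using Theorem \ref{thm:BK}, we see that $T_A$ is the Cayley tree of $F_A$, that each of its edges has a well-defined layer, and that $\Gamma$ preserves both the orientation and the layer of edges.
The kernel of the action is the largest normal subgroup of $\Gamma$ contained in $F_Q$, namely $N_Q$.
In the same way, $\Gamma$ acts on a tree $T_Q$ with vertex set $\Gamma/F_A$, with kernel $N_A$.
By Theorem \ref{thm:BK} \ref{item:Product}, the action on the vertices of $T_A\times T_Q$ is simply transitive.
As no edge is inverted, an element of finite order would fix a vertex in each tree, so $\Gamma$ is torsion-free.

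Let $Y$ be the finite tree made of a path $c_1,\dots,c_m$ and of two leaves $c_i^+,c_i^-$ attached to each $c_i$.
We replace every vertex of $T_A$ by a copy of $Y$ and reattach the edges as follows.
The three outgoing edges in the $i$-th layer of size three are attached to $c_i^+$, and the three incoming ones to $c_i^-$.
The outgoing edge in the layer of size one is attached to $c_m$, and the incoming one to $c_1$.
The result is a $4$-regular tree.
The group $\Gamma$ acts on it by permuting the copies of $Y$, respecting the names of their vertices, and the kernel is still $N_Q$.
After doing the same for $T_Q$, we obtain an action of $\Gamma$ on $T\times T$ that is free on the vertices and has $(3m)^2$ orbits of vertices.
Thus, $\Gamma$ is a cocompact lattice in $\Aut(T)\times\Aut(T)$.

The intersections of $\Gamma$ with the two factors are $N_A$ and $N_Q$.
Since $\Gamma=F_QF_A$, the normal subgroup $N_A\times N_Q$ has index at most $|G_\M||D_\M|$, so that $\Gamma$ is reducible.
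On the other hand, $N_A\times N_Q$ contains every subgroup of $\Gamma$ of the form $\Lambda_1\times\Lambda_2$, and it meets $F_Q$ exactly in $N_Q$ because $F_Q\cap F_A=1$.
Its index is therefore at least $[F_Q:N_Q]=|G_{\M_{m,3}}|\geq\tow(2m)$.
\end{proof}

In geometric terms, the quotient $\Gamma\backslash(T\times T)$ is a complete square complex with $9m^2$ vertices that is finitely covered by a product of two graphs, but only with degree at least $\tow(2m)$.

Our last result shows that the groups $G_{\M_{m,3}}$ keep growing up to a non-elementary level of the tree of words.

\begin{cor}\label{cor:Depth}
Let $m\geq1$ and $G=G_{\M_{m,3}}$.
If
\[0\leq r<\frac{\tow(2m-2)}{\log_3(3m+1)}-2,\]
then the permutation group induced by $G$ on $A^{r+1}$ is strictly larger than the one induced on $A^r$.
\end{cor}
\begin{proof}
Let $\St(r)$ be the kernel of the action of $G$ on $A^r$.
Suppose that the two permutation groups have the same order, so that $\St(r)=\St(r+1)$.
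As $G$ is finite, each of its elements is of the form $\lambda_g$ with $g\in Q^*$.
If $\lambda_g\in\St(r+1)$, then by \eqref{eq:Sections}, $\lambda_{\rho_a(g)}$ lies in $\St(r)=\St(r+1)$ for every letter $a$, and thus $\lambda_g\in\St(r+2)$.
Repeating this argument, we find that $\St(r)$ is trivial.

An element of $G$ is then determined by one permutation of $A$ for each word of length less than $r$.
With $d=|A|=3m+1$, there are at most $d^r$ such words, and Theorem \ref{thm:LowerBound} gives $\tow(2m)\leq(d!)^{d^r}$.
Since $\log_3(d!)\leq d^2$, taking logarithms yields $\tow(2m-1)\leq d^{r+2}$.
Taking logarithms once more, we get $\tow(2m-2)\leq(r+2)\log_3d$, contrary to the assumption on $r$.
\end{proof}

The finiteness of all the groups in this article has a short certificate, namely a sequence of reductions, even though the groups themselves are far too large to be listed.
We do not know whether something similar is true in general.

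\begin{qu}
Is there an algorithm running in elementary time that decides whether a bireversible automaton generates a finite group?
\end{qu}

\begin{thebibliography}{99}

\bibitem{AKLMP12}
A.~Akhavi, I.~Klimann, S.~Lombardy, J.~Mairesse and M.~Picantin.
\newblock On the finiteness problem for automaton (semi)groups.
\newblock {\em Internat. J. Algebra Comput.}, 22(6):1250052, 2012.

\bibitem{BondarenkoKivva22}
I.~Bondarenko and B.~Kivva.
\newblock Automaton groups and complete square complexes.
\newblock {\em Groups Geom. Dyn.}, 16(1):305--332, 2022.

\bibitem{BurgerMozes00}
M.~Burger and S.~Mozes.
\newblock Lattices in product of trees.
\newblock {\em Inst. Hautes \'Etudes Sci. Publ. Math.}, 92:151--194, 2000.

\bibitem{Caprace19}
P.-E. Caprace.
\newblock Finite and infinite quotients of discrete and indiscrete groups.
\newblock In {\em Groups St Andrews 2017 in Birmingham}, volume 455 of {\em London Math. Soc. Lecture Note Ser.}, pages 16--69. Cambridge Univ. Press, 2019.

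\bibitem{CapraceVast26}
P.-E. Caprace and J.~Vast.
\newblock Fractal anti-tori.
\newblock Preprint, arXiv:2606.03616, 2026.

\bibitem{Francoeur25}
D.~Francoeur.
\newblock On bireversible automata and commensurators of groups in automorphisms of their Cayley graphs.
\newblock Preprint, arXiv, 2025.

\bibitem{Gillibert14}
P.~Gillibert.
\newblock The finiteness problem for automaton semigroups is undecidable.
\newblock {\em Internat. J. Algebra Comput.}, 24(1):1--9, 2014.

\bibitem{GlasnerMozes05}
Y.~Glasner and S.~Mozes.
\newblock Automata and square complexes.
\newblock {\em Geom. Dedicata}, 111:43--64, 2005.

\bibitem{GNS00}
R.~I. Grigorchuk, V.~V. Nekrashevych and V.~I. Sushchanskii.
\newblock Automata, dynamical systems, and groups.
\newblock {\em Proc. Steklov Inst. Math.}, 231:128--203, 2000.

\bibitem{Klimann16}
I.~Klimann.
\newblock Automaton semigroups: the two-state case.
\newblock {\em Theory Comput. Syst.}, 58(4):664--680, 2016.

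\bibitem{MNS00}
O.~Macedo\'{n}ska, V.~Nekrashevych and V.~Sushchansky.
\newblock Commensurators of groups and reversible automata.
\newblock {\em Dopov. Nats. Akad. Nauk Ukr. Mat. Prirodozn. Tekh. Nauki}, (12):36--39, 2000.

\bibitem{Neumann67}
H.~Neumann.
\newblock {\em Varieties of groups}.
\newblock Springer, 1967.

\bibitem{SavchukVorobets11}
D.~Savchuk and Y.~Vorobets.
\newblock Automata generating free products of groups of order 2.
\newblock {\em J. Algebra}, 336:53--66, 2011.

\bibitem{Wise07}
D.~T. Wise.
\newblock Complete square complexes.
\newblock {\em Comment. Math. Helv.}, 82(4):683--724, 2007.

\end{thebibliography}

\end{document}
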